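\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{Counterexamples to the sonic criterion\\ for the full Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
According to the sonic criterion, regular shock reflection ends when the flow behind the reflection point becomes subsonic. The criterion is known to fail in potential flow, which has neither vorticity nor entropy.

We show that it fails for the full Euler equations, for every polytropic gas. Every weak-type transonic local regular reflection extends to a global self-similar one that persists on an open set of parameters. The solutions have a curved shock, vorticity and variable entropy, and are smooth inside the subsonic region.

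The difficulty is the stagnation point in the wall corner, where all streamlines meet. We control the flow there by placing in the corner a self-similar piston of arbitrarily small size, which does not affect the flow to first order. The problem without the piston remains open.
\end{abstract}

\section{Introduction}

\subsection{The transition problem in shock reflection}

A plane shock that meets a wall obliquely may undergo \emph{regular reflection} (RR). An incident and a reflected shock then meet in a reflection point on the wall. They separate three sectors, numbered $1,2,3$ in the direction of the flow. In other cases the reflection is irregular, as in Mach reflection.

The main proposals for the point of transition go back to von Neumann \cite{vN}; see \cite{BD}. By the \emph{detachment criterion}, RR lasts as long as the jump conditions at the reflection point can be solved, that is, as long as there is a \emph{local} RR. By the \emph{sonic criterion} it ends earlier, when the $3$-sector becomes subsonic for an observer in the reflection point. The usual argument is that a bump further down the wall can then send signals to the reflection point and destroy the pattern. The two thresholds are very close, so experiments have difficulty telling them apart.

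In potential flow, Elling \cite{E1} disproved the sonic criterion, and Chen and Feldman \cite{CF1,CF2} developed an existence theory for the classical wedge problem that reaches the detachment angle. But the criteria were proposed for the full Euler equations. The extension to that system is expected in \cite{E1} and is not proved there.

\subsection{Weak- and strong-type}

The reflected shock has to turn the $2$-sector flow parallel to the wall. If the required angle is below the largest possible one, two shocks do so. The one with the lower downstream pressure is \emph{weak-type}, the other \emph{strong-type}. A shock is \emph{transonic} if its downstream side is subsonic. The local RR between the sonic and the detachment threshold are the weak-type transonic ones, and these are our subject.

\subsection{Self-similar reflection problems}

We use the configuration of \cite{E1}. Gas fills a corner between the reflection wall $B$ and an opposite wall $A$. Initially there are two constant states, separated by the incident shock. The solution depends only on position divided by time. There are three parameters: the Mach number of the $1$-sector, the angle of the incident shock, and the angle between the walls.

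If $A$ is perpendicular to the reflected shock, the local RR extends to a piecewise constant \emph{trivial RR}, with gas at rest in the triangle behind that shock. This happens only on a surface in parameter space. Off that surface the reflected shock has to bend.

\subsection{The stagnation point}

Behind a curved shock each streamline has its own entropy and vorticity. In similarity coordinates all streamlines of a trivial RR run into the corner, and the flow speed is equal to the distance $d$ from it. Vorticity carried along them grows like $1/d$. The velocity that it induces does not decay as $d\to0$, so near the corner it dominates the unperturbed flow, however slightly the shock is bent.

Serre \cite{Se} found this vortical singularity for isentropic flow. Chen, Feldman and Xiang \cite{CFX} proved that it keeps the velocity out of $H^1$. In full Euler flow the entropy is discontinuous there as well, as in Ferri's conical flows \cite{Fe}, and its gradient generates more vorticity. To our knowledge no global self-similar reflection with a curved shock has been constructed for the full Euler equations.

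\subsection{Results}

We take the sonic criterion in the weak form of \cite{E1}: apart from exceptional parameters, a transonic local RR is never part of a structurally stable global RR. Theorem \ref{th:main} refutes this for every adiabatic exponent $\gamma>1$:
\begin{quote}
1. Every weak-type transonic local RR of full Euler flow extends to a global RR which persists under all small changes of the three parameters, and under small bumps on the reflection wall.
\end{quote}
In our extension the corner is occupied by a self-similarly growing piston of small size $r$, which narrows the corner to a cusp. Its size and profile are chosen once and are not adjusted to the perturbation. Its effect is the following.
\begin{quote}
2. If the flow speed near the stagnation point is less than $d/2$, instead of $d$, then the vorticity from the shock and from the entropy gradient remains a small perturbation all the way to that point.
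\end{quote}
The piston does not compensate for the change of parameters. Its area is $O(r^2)$, while the perturbations may be of order $r^{3/2}$. Theorem \ref{th:first} shows:
\begin{quote}
3. To first order, the solutions agree with the solution of the linearized problem for straight walls without a piston.
\end{quote}
The criterion concerns the reflection point, and its justification appeals to arbitrary downstream geometry. So a piston at the far end of the subsonic region is admissible in a counterexample. It is nevertheless a restriction. We do not prove existence for $r=0$, we do not treat the classical wedge, and we do not prove uniqueness.

\subsection{Other remarks}

The use of trivial RR, and the scheme of a maximum principle followed by an index that depends on the shock type, come from \cite{E1}. The linearized pressure problem goes back to Lighthill \cite{Li}; see also \cite{Se}. Streamline coordinates and the elliptic system for pressure and flow direction are standard for steady transonic shocks \cite{Ch1,CCF,CDY}. Those works, like the local self-similar result \cite{Ch2}, deal with flow that leaves the region under study, so that no stagnation point occurs. In Section \ref{sec:vort} we rescale the Bernoulli function as Munk and Prim \cite{MP} do for steady flow. The new part of the argument is the estimate up to the stagnation point, in Sections \ref{sec:vort} and \ref{sec:apriori}.

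\section{Self-similar full Euler flow}

\subsection{Equations}

Let $\rho,v,p$ be density, velocity and pressure. Enthalpy, sound speed and entropy are
\[
h=\frac{\gamma p}{(\gamma-1)\rho},\qquad c^2=\frac{\gamma p}{\rho},\qquad s=\log(\gamma p\rho^{-\gamma}),
\]
so that $dh=dp/\rho+(h/\gamma)\,ds$. Let $\xi=(x,y)$ be position divided by time, $z=v-\xi$ the \emph{pseudo-velocity}, and $H=h+|z|^2/2$. Conservation of mass, momentum and energy reads
\begin{equation}\label{eq:euler}
\begin{gathered}
\nabla\cdot(\rho z)+2\rho=0,\qquad \nabla\cdot(\rho z\otimes z)+\nabla p+3\rho z=0,\\
\nabla\cdot(\rho Hz)+2\rho H+\rho|z|^2=0 .
\end{gathered}
\end{equation}
An \emph{entropy solution} also satisfies $\nabla\cdot(\rho sz)+2\rho s\ge0$. On walls we require $z\cdot n=0$. A straight wall through the origin is at rest; other curves represent self-similarly moving walls.

Our flows move to the left. We write
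\[
z=-u\,(1,\sigma),\quad u>0,\qquad D=\partial_x+\sigma\partial_y .
\]
For smooth flow, \eqref{eq:euler} gives $Ds=0$, $DH=u(1+\sigma^2)$ and
\begin{equation}\label{eq:ell}
\rho u^2\begin{pmatrix}\partial_y\sigma\\-D\sigma\end{pmatrix}
=\begin{pmatrix}1-u^2/c^2&-\sigma\\-\sigma&1+\sigma^2\end{pmatrix}
\begin{pmatrix}Dp\\ \partial_yp\end{pmatrix}+\begin{pmatrix}\rho u\\0\end{pmatrix}.
\end{equation}
The matrix has determinant $1-|z|^2/c^2$. It is positive definite where the flow is subsonic, meaning $|z|<c$.

\subsection{Shock conditions}

The reflected shock has the constant upstream state $\rho_2$, $p_2$, $v_2=(-U,0)$. At a point $\xi$ where it has slope $g=dx/dy$, put $n=(1,-g)/\sqrt{1+g^2}$ and $w=(\xi-v_2)\cdot n$. The Rankine--Hugoniot conditions give the downstream state
\begin{equation}\label{eq:rh}
v=v_2+J(w)\,n,\qquad p=\Pi(w):=p_2+\rho_2wJ(w),\qquad \rho=\frac{\rho_2w}{w-J(w)},
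\end{equation}
where $J(w)=\frac2{\gamma+1}(w-c_2^2/w)$. The shock is admissible if $w>c_2$. We have $J',\Pi'>0$, and $s$ increases strictly with $w>c_2$. Both $H$ and the tangential part of $z$ are continuous across the shock.

Let $\mathsf S(\xi,g)$ be the downstream value of $(p,\sigma)$. The curve $g\mapsto\mathsf S(\xi,g)$ is the \emph{shock polar} at $\xi$.

\subsection{Shock polar and trivial RR}\label{sec:trivial}

Given a local RR, pass to the frame in which $v_3=0$, and choose units with $\rho_3=c_3=1$. Let $A$ be the line through the origin perpendicular to the reflected shock. It contains $v_2$. We take
\[
A=\{y=0\},\qquad B=\{y=\kappa_0x\},
\]
with reflected shock $x=x_0$ and reflection point $(x_0,y_0)$, $y_0=\kappa_0x_0$. This is the trivial RR. On the shock $w=x_0+U$ and $J(w)=U$.

If the incident shock meets $A$, we give the opposite wall a kink at that point and continue it along the straight $1$-sector streamline. The incident shock is then attached to the kink. With this convention every local RR belongs to a trivial RR. The kink lies in the region of constant states and plays no further role.

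By \eqref{eq:rh}, the tangent of the polar at $(x_0,y)$ is
\begin{equation}\label{eq:lambda}
\lambda=\partial_g\mathsf S=\Big(-\Pi'y,\ \frac{Ux_0-J'y^2}{x_0^2}\Big)\ne0 .
\end{equation}
The turning angle increases with $\sigma$, and on the weak branch the pressure increases with the turning angle. So the RR is weak-type if and only if
\begin{equation}\label{eq:weak}
J'y_0^2>Ux_0 .
\end{equation}
It is transonic if and only if $x_0^2+y_0^2<c_3^2$. From \eqref{eq:rh} we get $c_3^2-x_0^2=\frac{\gamma+1}2Ux_0$. Hence the weak-type transonic range is
\begin{equation}\label{eq:range}
\frac{w^2}{w^2+c_2^2}<\frac{y_0^2}{c_3^2-x_0^2}<1 .
\end{equation}

\begin{proposition}\label{prop:nonempty}
For every $\gamma>1$ there are weak-type transonic trivial RR whose incident shock does not meet $A$, so that no kink is needed.
\end{proposition}

\begin{proof}
Put $T(R,\alpha)=\arctan(R\tan\alpha)-\alpha$. This function increases with $R$, and with $\alpha$ as long as $\tan^2\alpha\le1/R$. The reflected shock has density ratio $R_2=w/x_0$ and turns the flow by $T(R_2,\alpha')$, where $\tan\alpha'=y_0/w$. An incident shock with density ratio $R_1$ turns it by $T(R_1,\alpha)$, where $\alpha$ is the angle between that shock and the $2$-sector flow. Its inclination to $A$ is $\alpha'-\alpha$. We need equal turning angles and $\alpha'>\alpha$.

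For $w/c_2\in(1,\infty)$ choose $y_0$ from the midpoint of \eqref{eq:range}, and let $M_2=(w^2+y_0^2)^{1/2}/c_2$. As $w/c_2\to1$ we have $M_2\to1$ and $T(R_2,\alpha')\to0$. As $w/c_2\to\infty$ we have $M_2\to\infty$, and $T(R_2,\alpha')$ has a positive limit.

Fix $R_1$ close to its supremum $R_\infty=\frac{\gamma+1}{\gamma-1}$. The jump conditions give $M_2^2\sin^2\alpha=2/((\gamma+1)R_1-\gamma+1)$. Thus $T(R_1,\alpha)-T(R_2,\alpha')$ changes sign as $w/c_2$ varies, and its zeros stay in a compact subset of $(1,\infty)$ as $R_1\to R_\infty$. In that limit $M_2^2\sin^2\alpha\to1/(1+R_\infty)$. So at a zero we have $R_2<R_1$ and $\tan^2\alpha<1/R_1$, once $R_1$ is close enough to $R_\infty$. If $\alpha'\le\alpha$, then $T(R_2,\alpha')<T(R_1,\alpha')\le T(R_1,\alpha)$, a contradiction.
\end{proof}

\section{Perturbations of weak trivial RR}

Fix a weak-type transonic trivial RR and a number $a\in(0,x_0/2)$. Unless stated otherwise, constants depend only on these data and $\gamma$.

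For nearby parameters we again put the corner at the origin, with $A=\{y=0\}$ and $v_2\in A$. The reflection wall is $y=\kappa x$, and the incident shock meets it in $(x_B,y_B)$, $y_B=\kappa x_B$. The quantities
\[
\pi_{\rm par}=(\rho_2,p_2,U,x_B,\kappa)
\]
depend smoothly on the three parameters. They are all that the reflected shock sees.

\subsection{The piston}

Let $0<\mu<1$. A \emph{profile} is a smooth function $\nu:\R\to[0,4]$ with
\[
|\nu'|\le\mu^2,\qquad \nu=0\text{ on }[0,\infty),\qquad \nu=4\text{ on }(-\infty,\log\theta]
\]
for some $\theta\in(0,1)$. For $r>0$ put
\[
\beta(x)=\exp\Big(-\int_{\log(x/r)}^\infty\nu\Big),\qquad b_0(x)=\kappa x\beta(x).
\]
Then $b_0=\kappa x$ for $x\ge r$, and $b_0$ is a multiple of $x^5$ for $x\le\theta r$. The piston is the region $b_0(x)<y<\kappa x$.

We also allow a bump $b_1\in C_c^\infty((a,x_0-a))$, so that the upper wall is $y=b(x):=b_0(x)+b_1(x)$. Let $\epsilon$ be the distance of $\pi_{\rm par}$ from its trivial value, plus $\|b_1\|_{C^3}$. Throughout we assume that $\mu$ is small and
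\begin{equation}\label{eq:small}
r\le\mu^4\theta^3,\qquad \epsilon\le\mu r^{3/2}.
\end{equation}

We compare solutions with the \emph{reference flow}
\[
\bar z=-\bar u\,(1,\bar\sigma),\qquad \bar u=\frac{2\cA}{b_0},\qquad \bar\sigma=\frac{yb_0'}{b_0},\qquad \cA(x)=\int_0^xb_0 .
\]
It is tangent to $y=0$ and $y=b_0$, and it satisfies
\[
\bar u\bar\sigma=y(2-\bar u'),\qquad\nabla\cdot\bar z=-2,\qquad\curl\bar z=y\bar u''.
\]
Deviations from it are measured with the weight $W(x)=\min\{1,(r/x)^{3/2}\}$.

\begin{lemma}\label{lem:ref}
We have $x/3\le\bar u\le x$, and $\bar u=x/3$ for $x\le\theta r$. For $0\le y\le b(x)$ we have $|\bar z+\xi|\le C\min\{x,r^2/x\}$. Moreover
\begin{equation}\label{eq:ref}
\frac{b_0}x\Big(\Big|1-\frac{\bar u}x\Big|+|1-\bar u'|+x|\bar u''|\Big)+\Big|b_0'-\frac{b_0}x\Big|+x|b_0''|\le C\mu W .
\end{equation}
\end{lemma}

\begin{proof}
The first claims follow from $xb_0'=(1+\nu)b_0$. Since $\nu(0)=0$ and $|\nu'|\le\mu^2$, we have $\beta\le\exp(-\nu^2/2\mu^2)$. Hence $x\beta'=\nu\beta\le\mu$. For $\chi=1-\bar u/x$ this gives
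\[
0\le\beta\chi=\frac2{x^2}\int_0^x\big(\beta(x)-\beta(t)\big)\,t\,dt\le\frac\mu2\min\{1,r^2/x^2\}.
\]
The remaining bounds follow from $1-\bar u'=\nu(1-\chi)-\chi$ and $x\chi'=1-\bar u'-\chi$, because $\nu$ and $\nu'$ vanish where $x\ge r$.
\end{proof}

\subsection{Coordinate transform}

We first cut off the domain at an \emph{exit} $x=\delta$, with $0<\delta\le a$. Label by $m\in[0,1]$ the streamline that starts in the shock point $(f(m),my_B)$. On it put
\[
x=\delta+\ell\,(f(m)-\delta),\qquad (\ell,m)\in Q=(0,1)^2 .
\]
For $q>2$ the unknown is
\[
\mathsf U=(p,\sigma,f,p_*)\in X_q:=W^{1,q}(Q)^2\times W^{2-1/q,q}(0,1)\times\R .
\]

All other quantities are computed from $\mathsf U$. On the shock, \eqref{eq:rh} with $g=f'/y_B$ determines $s(m)$ and the initial values of $H$ and of $j=\rho u(y_B-\sigma f')$. We also set $Y=my_B$ there. With $D=(f-\delta)^{-1}\partial_\ell$ we then solve
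\begin{equation}\label{eq:ode}
DY=\sigma,\qquad DH=u(1+\sigma^2),\qquad Dj=2j/u .
\end{equation}
Here $\rho$ and $h$ are functions of $(p,s)$, and $u>0$ is defined by $H=h+u^2(1+\sigma^2)/2$. The point with coordinates $(\ell,m)$ is $\xi=(x,Y)$. A subscript $m$ denotes the derivative at fixed $x$, which is $\partial_m-\ell f'D$. We define $\partial_y$ as $\rho u/j$ times this derivative.

Let $\cF(\mathsf U)$ be the list of residuals of \eqref{eq:ell} and of the conditions
\begin{equation}\label{eq:bc}
\begin{aligned}
&\sigma=0\ \text{ on }m=0,\qquad \sigma=b'(x)\ \text{ on }m=1,&&\text{[walls]}\\
&(p,\sigma)=\mathsf S(\xi,f'/y_B)\ \text{ on }\ell=1,\qquad f(1)=x_B,&&\text{[shock]}\\
&p=p_*\ \text{ and }\ \textstyle\int_0^1(j/\rho)\,dm=2\cA(\delta)\ \text{ on }\ell=0.&&\text{[exit]}
\end{aligned}
\end{equation}
The residuals lie in $L^q(Q)$, in $W^{1-1/q,q}(0,1)$ and in $\R$. Put
\begin{equation}\label{eq:N}
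N=\sup_Q\frac{|z-\bar z|}{xW(x)}+r^{-3/2}\|f-x_0\|_{C^1},\qquad \bar N=N+\mu,\qquad E=\bar Nr^{3/2}.
\end{equation}
Let $\cO$ be the open set on which $p>0$, \eqref{eq:ode} is solvable with $u>0$, and $N<N_0$. The small constant $N_0$ is chosen below.

The solution of \eqref{eq:ode} depends smoothly on $(p,\sigma,f,f')$ in the $C^0$ norm, and also in H\"older norms. Since $W^{1,q}(Q)$ and $W^{1-1/q,q}(0,1)$ are algebras of continuous functions, $\cF$ is smooth on $\cO$, jointly with $\delta$ and the parameters. By a \emph{zero} we mean a zero of $\cF$ in $\cO$.

\begin{lemma}\label{lem:sol}
For a zero, $(\ell,m)\mapsto\xi$ is a $C^1$ diffeomorphism onto the region bounded by the walls, the exit and the shock. There \eqref{eq:euler} and $\nabla\cdot(\rho sz)+2\rho s=0$ hold, together with the slip and shock conditions. Moreover
\begin{equation}\label{eq:first}
\tfrac78\le u/\bar u\le\tfrac87,\qquad |v|\le CxW\le Cr,\qquad |p-1/\gamma|+|\rho-1|+|s|\le CE .
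\end{equation}
In particular the flow is uniformly subsonic.
\end{lemma}

\begin{proof}
Apply $D$ to $H=h+u^2(1+\sigma^2)/2$ and use the second row of \eqref{eq:ell}. The result is the $x$-momentum equation
\[
uDu-u+(Dp-\sigma\partial_yp)/\rho=0 .
\]
Together with the second row it gives the $y$-momentum equation. Together with the first row it gives $D(j/\rho u)=\sigma_m=DY_m$. Since $j/\rho u=Y_m$ on the shock, this holds everywhere.

So the map is $C^1$ with positive Jacobian. By \eqref{eq:bc} it maps $\partial Q$ bijectively onto the stated boundary. Hence it is a diffeomorphism, and $D$, $\partial_y$ have their usual meaning. Changing variables in the weak formulation shows that
\[
\nabla\cdot(\rho\phi z)+2\rho\phi=-\rho uD\phi
\]
for continuous $\phi$ with $D\phi\in L^1$. The choices $\phi=1,z,H,s$ give the conservation laws.

The bounds for $u$ and $v$ follow from \eqref{eq:N} and Lemma \ref{lem:ref}. On the shock, $s$ and $H-\frac12|\xi|^2-h_3$ are $O(E)$. Furthermore
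\[
H-\tfrac12|\xi|^2=h-\xi\cdot v+\tfrac12|v|^2,\qquad D\big(H-\tfrac12|\xi|^2\big)=-v\cdot(1,\sigma).
\]
Since $|v|\le NxW+C\min\{x,r^2/x\}$, both $x|v|$ and $\int|v|\,dx$ are at most $C(Nr^{3/2}+r^2\log\frac1r)\le CE$. Hence $h-h_3=O(E)$, which proves \eqref{eq:first}.
\end{proof}

\begin{lemma}\label{lem:outer}
For each $c_0>0$ there is $q>2$ such that, if $r\le c_0/4$, every zero satisfies
\begin{equation}\label{eq:outer}
\|(p-1/\gamma,\ \sigma-\kappa_0m)\|_{W^{1,q}(Q\cap\{x>c_0\})}+\|f-x_0\|_{W^{2-1/q,q}}\le C(c_0)\,E .
\end{equation}
If $r>c_0/4$, the left side is bounded, for some $q>2$, independently of $\delta$. Every zero is smooth for $0<\ell\le1$, $0<m<1$, with local bounds independent of $\delta$ away from the exit and from $x=0$. Finally,
\begin{equation}\label{eq:tv}
\int_0^1|s'(m)|\,dm\le CE .
\end{equation}
\end{lemma}

\begin{proof}
Let $r\le c_0/4$. On $x\ge c_0/2$ we have $v=O(E)$. By \eqref{eq:ode} the functions $u,\sigma,Y,j$ are then within $O(E)$ of their trivial values $x,\kappa_0m,\kappa_0mx,\kappa_0x^2$.

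We introduce local unknowns $V=(V_1,V_2)=O(E)$ with $V_1=0$ on the vertical and $V_2=0$ on the horizontal sides of $Q$. Away from the shock take $V=(p-p_*,\sigma-mb'(x))$. Near the shock let $V_1$ be a smooth defining function of the polar at $(f(m),my_B)$, and complete it by $V_2$ to an orientation-preserving change of $(p,\sigma)$. At both ends of the shock $\lambda$ has nonzero second component, by \eqref{eq:lambda} and \eqref{eq:weak}. So there we can take $V_2=\sigma-\kappa m$.

In these unknowns \eqref{eq:ell} has the form \eqref{eq:cr} below, with uniformly elliptic $\bA$. Its inhomogeneous term is $R=O(E)$, because the trivial RR solves the unperturbed system with $V=0$. Lemma \ref{lem:meyers} gives the bound for $(p,\sigma)$. Since $\lambda\ne0$, the slope $f'$ is a smooth function of $(p,\sigma,f,m)$ on the shock, and the bound for $f$ follows. If $r>c_0/4$, the same argument applies with $V$ and $R$ merely bounded.

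Now $p,\sigma,f'$ are H\"older continuous, say with exponent $\alpha$, and hence so are $\bA$ and $R$. Smoothness follows by alternating the Schauder estimate of Lemma \ref{lem:meyers} with \eqref{eq:ode}. Near the shock, $\|V\|_{C^\alpha}+\|R\|_{C^\alpha}\le CE$. On half-discs of radius comparable to $d=\min\{m,1-m\}$, the Schauder estimate gives $|\nabla V|\le CEd^{\alpha-1}$. Thus $|f''|\le CEd^{\alpha-1}$, and \eqref{eq:tv} follows from \eqref{eq:rh}.
\end{proof}

\subsection{Linearization}

Consider the linearization of $\cF=0$ at the trivial RR, with straight walls and with $\kappa_0\delta^2$ in place of $2\cA(\delta)$. We include $\delta=0$, in which case there are no exit conditions. Solutions are taken to be of class $X_q$, for some $q>2$, on every set $x\ge c_0>0$. As in Lemma \ref{lem:outer}, they are smooth in the interior and up to the open shock.

Let $\dot p,\dot v$ be the variations of $p,v$, and $\varphi(y)$ that of the shock position. Since the trivial state is constant, variations at fixed $(\ell,m)$ and at fixed $\xi$ agree. Linearizing the identities in the proof of Lemma \ref{lem:sol} gives, in $\Omega_\delta=\{\delta<x<x_0,\ 0<y<\kappa_0x\}$,
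\begin{equation}\label{eq:lin}
\xi\cdot\nabla\dot v=\nabla\dot p,\qquad \xi\cdot\nabla\dot p=\nabla\cdot\dot v,\qquad \dot v\cdot n=0\ \text{ on the walls}.
\end{equation}
On the shock, \eqref{eq:rh} gives
\begin{equation}\label{eq:linshock}
\dot p=\Pi'\,(\varphi-y\varphi'),\qquad \dot v=\big(J'\,(\varphi-y\varphi'),\,-U\varphi'\big),\qquad \varphi(y_0)=0 .
\end{equation}
If $\delta>0$, then $\dot p=\dot p_*$ is constant on the exit, and $\int\dot v^x\,dy=0$ there.

\subsection{Kernel}

\begin{proposition}\label{prop:kernel}
For $0\le\delta\le a$, every solution of the linearized problem with bounded $\dot p$ vanishes.
\end{proposition}

\begin{proof}
By \eqref{eq:lin},
\[
(I-\xi\otimes\xi):\nabla^2\dot p-2\xi\cdot\nabla\dot p=0 .
\]
This equation is uniformly elliptic, and it remains valid after even reflection across the walls. The wall conditions at the ends of the shock give $\varphi'(0)=0$ and $(U-\kappa_0y_0J')\varphi'(y_0)=0$. By \eqref{eq:weak}, $\varphi'(y_0)=0$. Hence $\dot p(x_0,y_0)=0$.

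Suppose $\sup\dot p>0$, so that $\dot p$ is not constant. For $\delta=0$ compare $\dot p$ near the origin with small multiples of the radial solution $-\int d\varrho/(\varrho\sqrt{1-\varrho^2})$, $\varrho=|\xi|$, which tends to $+\infty$ there. This shows that the supremum is attained away from the origin. By the strong maximum principle it is not attained in the interior or on the open walls. Three places remain.

\emph{The open shock.} At a maximum $\partial_y\dot p=-\Pi'y\varphi''=0$, so $\partial_y\dot v=0$. Then \eqref{eq:lin} reduces to $x_0\partial_x\dot v^x=\partial_x\dot p$ and $x_0\partial_x\dot p=\partial_x\dot v^x$. Hence $\partial_x\dot p=0$, contrary to the Hopf lemma.

\emph{The foot $(x_0,0)$.} Here $\varphi(0)>0$, and $\varphi-y\varphi'\le\varphi(0)$ along the shock. So $(\varphi(y)-\varphi(0))/y$ is nondecreasing, with limit $\varphi'(0)=0$ at $y=0$. This gives $\varphi(y_0)\ge\varphi(0)>0$, contrary to \eqref{eq:linshock}.

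\emph{The exit.} Let $I_1(x)$ and $I_2(x)$ be the integrals of $\dot v^x$ and of $\tilde p=\dot p-\dot p_*$ over $0<y<\kappa_0x$. From \eqref{eq:lin},
\[
I_1'=xI_2'-I_2,\qquad xI_1'-I_1=I_2'-\kappa_0\tilde p(x,\kappa_0x).
\]
So $(1-x^2)I_2'=\kappa_0\tilde p(x,\kappa_0x)-xI_2-I_1$, which tends to $0$ as $x\downarrow\delta$. Thus $I_2=o(x-\delta)$. But $\tilde p\le0$, and the Hopf lemma gives $I_2\le-(x-\delta)/C$.

Hence $\dot p\le0$, and in the same way $\dot p\ge0$. Now \eqref{eq:linshock} gives $\varphi=0$ and $\dot v=0$ on the shock, and $\xi\cdot\nabla\dot v=0$ gives $\dot v=0$ everywhere. The variation of $\sigma$ vanishes as well, since that of $Y$ solves $xD\dot Y=\dot Y$ with zero initial value.
\end{proof}

\subsection{Type and Fredholm index}

\begin{proposition}\label{prop:index}
Let $\delta_1>0$. If $q>2$ is close enough to $2$, then at every zero with $\delta\ge\delta_1$ the derivative $\cF'$ is Fredholm of index $0$ on $X_q$.
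\end{proposition}

\begin{proof}
The variations of the coefficients of \eqref{eq:ell} depend only on the $C^0$ norms of the variations of $p,\sigma,f,f'$. So they contribute compact operators. What remains in the interior is, up to an invertible factor, an operator of the form \eqref{eq:cr} in $V=(\dot p,\dot\sigma)$. Its coefficients are continuous, with ellipticity bounds depending on $\delta_1$.

On the shock the leading part is $V-\lambda\dot f'/y_B$, where $\lambda=\partial_g\mathsf S$ is uniformly close to \eqref{eq:lambda}. Its component along $\lambda$, together with $\dot f(1)$, determines $\dot f$. The other component is $\lambda\times V$. The scalar unknown $p_*$ and the scalar exit condition cancel in the index. So $\cF'$ has the index of the operator in Lemma \ref{lem:index}.

At $m=0$ the vector \eqref{eq:lambda} points straight up. For $m>0$ it lies in the left half-plane, and by \eqref{eq:weak} it ends in the open third quadrant. Hence it can be deformed to $(-\sin\pi m,\cos\pi m)$ as that lemma requires.
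\end{proof}

\begin{remark}
For a strong-type reflection $\lambda$ ends in the second quadrant. It then deforms to the constant $(0,1)$, and the index is $-1$. As in potential flow, it is the type of the shock that decides.
\end{remark}

\subsection{Vorticity}\label{sec:vort}

Let $\omega=\curl z$, and define
\[
\hat H=e^{-s/\gamma}H=G(p)+\tfrac12e^{-s/\gamma}|z|^2,\qquad G(p)=\frac{(\gamma p)^{1-1/\gamma}}{\gamma-1}.
\]
Note that $G'(1/\gamma)=1$.

\begin{lemma}\label{lem:vort}
For every zero there is a function $\hat K$ such that
\begin{equation}\label{eq:dH}
d\hat H=e^{-s/\gamma}\big(\hat K\,dm-z\cdot d\xi\big)
\end{equation}
and, for $\delta<x\le a$,
\begin{equation}\label{eq:vort}
\int_0^1|\hat K|\,dm+x\int_0^{b(x)}|\omega|\,dy\le C\big(x^{3/8}+\mu^{3/2}\big)\,\bar Nx^2W(x).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:ode} the form $dH+z\cdot d\xi$ vanishes along streamlines, so it equals $K\,dm$ for some $K$. Its exterior derivative gives $DK=\omega Y_m$.

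The same form vanishes identically in the constant upstream state. Its restriction to the shock is the same from both sides, because $H$ and the tangential part of $z$ are continuous. Hence $K=0$ on the shock.

The momentum equation can be written $\nabla H+z+\omega\,(-z^y,z^x)=(h/\gamma)\nabla s$. Its $y$-component says $K-u\omega Y_m=hs'/\gamma$. Put $\hat K=K-Hs'/\gamma$. Then \eqref{eq:dH} holds, and
\begin{equation}\label{eq:K}
uD\hat K=\hat K-\frac{|z|^2}{2\gamma}s',\qquad u\omega Y_m=\hat K+\frac{|z|^2}{2\gamma}s',\qquad \hat K=-\frac{Hs'}\gamma\ \text{ on the shock}.
\end{equation}
We integrate the first equation from the shock towards the exit, using $|z|^2/u\le Cx$. For $x<x'$ the integrating factor is $\exp(-\int_x^{x'}dt/u)$. Since $u\le\frac87x$, it is at most $(x/x')^{7/8}$, so
\[
|\hat K|\le C|s'|\,x^{7/8}.
\]
For $x\le\theta r$ we have $u\le\frac8{21}x<\frac25x$, and the factor is at most $(x/x')^{5/2}$. Restarting at $x'=\theta r$ gives
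\[
|\hat K|\le C|s'|\Big((\theta r)^{7/8}\Big(\frac x{\theta r}\Big)^{5/2}+\int_x^{\theta r}\Big(\frac xt\Big)^{5/2}t\,dt\Big)\le C|s'|\,(\theta r)^{-9/8}x^2 .
\]
By \eqref{eq:tv} and \eqref{eq:K}, the left side of \eqref{eq:vort} is therefore at most
\[
C\bar Nr^{3/2}x^2\max\{x,\theta r\}^{-9/8}.
\]
For $x\ge r$ we have $r^{3/2}x^{-9/8}=x^{3/8}W$. For $x\le r$ we have $W=1$ and $r^{3/2}(\theta r)^{-9/8}\le\mu^{3/2}$ by \eqref{eq:small}.
\end{proof}

\begin{remark}
This is where the cusp is used. With straight walls $u\approx x$, and \eqref{eq:K} makes $\hat K$ of order $xs'$, which is not small compared with $|z|^2\approx x^2$. The order $x^2s'$ is restored when $u/x$ stays below $1/2$. No better order can be expected, because of the entropy term in \eqref{eq:K}. So the next step must bound the velocity by the $L^1$ norm of the vorticity on cross-sections, without logarithmic loss. We use \eqref{eq:ell} for pressure and direction, and \eqref{eq:dH} for the speed.
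\end{remark}

\subsection{A priori estimate}\label{sec:apriori}

\begin{proposition}\label{prop:apriori}
There are positive constants $N_0,\mu_0,C_0$ such that, for $\mu\le\mu_0$ and $0<\delta\le a$, every zero satisfies $N\le C_0\mu$. For $\delta=a$ this remains true if $2\cA(a)$ in \eqref{eq:bc} is replaced by any number between $2\cA(a)$ and $\kappa a^2$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of data and zeros with $N\to0$ and $N/\mu\to\infty$. Then $\mu\to0$, $r\to0$, $N/\bar N\to1$ and $\epsilon+r^2=o(E)$. We pass to subsequences freely.

\emph{Step 1: away from the corner.} We may assume that $\delta$ converges. Divide the difference between our zero and the trivial RR by $E$. By \eqref{eq:outer} the quotients for $p,\sigma,f,f'$ converge uniformly on every set $x\ge c_0$, and weakly in the norms of \eqref{eq:outer}. By \eqref{eq:ode} the quotient for $v$ converges uniformly there too.

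Since $\epsilon+r^2=o(E)$, the limit solves the homogeneous linearized problem. Its pressure is bounded by \eqref{eq:first}. So it vanishes, by Proposition \ref{prop:kernel}. Hence $\|f-x_0\|_{C^1}=o(E)$, and $|z-\bar z|=o(E)$ on every set $x\ge c_0$. By \eqref{eq:N} there must be points $(x_*,y_*)$ with
\begin{equation}\label{eq:point}
x_*\to0,\qquad |z-\bar z|(x_*,y_*)\ge\tfrac12Nx_*W(x_*).
\end{equation}
In particular $\delta\to0$, and the last sentence of the proposition is proved. From now on $x\le a$, so $b=b_0$.

\emph{Step 2: rescaling.} Put $b_*=b(x_*)$, $u_*=\bar u(x_*)$ and $\eta=\bar NW(x_*)$. Then
\begin{equation}\label{eq:eta}
\eta\to0,\qquad \mu W(x_*)=o(\eta),\qquad E=\max\{r,x_*\}^{3/2}\eta=o(\eta).
\end{equation}
Write $\xi=(x_*,0)+b_*\xi'$, and define
\[
\mathsf v=\frac{z-\bar z}{u_*\eta},\qquad P=\frac{p-p(x_*,0)}{u_*^2\eta},\qquad \Sigma=\frac{\sigma-\bar\sigma}\eta .
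\]
We may assume $b_*/x_*\to k\in[0,\kappa_0]$. By \eqref{eq:ref}, $b_*/u_*\to k$ as well, and the rescaled domains converge locally in $C^1$ to
\[
\{0<y'<1+kx'\}.
\]
This is a strip if $k=0$, and otherwise a sector with an acute angle. It may be cut off on the left by the limit of the exit. Also by \eqref{eq:ref},
\[
\bar z/u_*\to z_\infty=-(1+kx',\,ky').
\]
Below, ``locally'' means on compact sets that avoid the vertex of the sector; they may touch the walls and the exit. By \eqref{eq:N},
\begin{equation}\label{eq:growth}
|\mathsf v|\le C\max\{x/x_*,\ (x/x_*)^{-1/2}\},\qquad x/x_*\to1+kx',
\end{equation}
and $\Sigma$ is locally bounded.

By \eqref{eq:vort}, \eqref{eq:ref} and \eqref{eq:eta}, locally uniformly in $x'$,
\begin{equation}\label{eq:curl}
\int|\curl\mathsf v|\,dy'\to0 .
\end{equation}
The continuity equation gives $\nabla\cdot(z-\bar z)=-\nabla\cdot((\rho-1)z)-2(\rho-1)$. Since $\rho-1=O(E)=o(\eta)$, we get $\nabla\cdot\mathsf v\to0$ in distributions. Integrating the continuity equation from the exit gives $\int_0^bu\,dy=2\cA(x)(1+O(E))$, so $\int\mathsf v^x\,dy'\to0$. Finally, $\mathsf v$ is tangent to the walls.

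\emph{Step 3: uniform convergence.} Let $\phi(\xi')$ be the integral of $\mathsf v\cdot d\xi'$ along the path from $0$ to $(x',0)$ to $(x',y')$. By \eqref{eq:growth} and \eqref{eq:curl}, the functions $\phi$ are locally uniformly Lipschitz, and $\nabla\phi-\mathsf v\to0$ locally uniformly.

Integrate \eqref{eq:dH} along the same path. By \eqref{eq:vort} the term with $\hat K$ contributes $o(\eta u_*^2)$. So does replacing $e^{-s/\gamma}$ by $1$. For the reference flow, the change of $\frac12|\bar z|^2+\int\bar z\cdot d\xi$ is
\[
\int\bar u(\bar u'-1)\,dx+\tfrac12y^2(2-\bar u')(1-\bar u'),
\]
which is $o(\eta u_*^2)$ by \eqref{eq:ref}. Since $G'(p)\to1$, we obtain locally uniformly
\begin{equation}\label{eq:bern}
P+z_\infty\cdot\mathsf v+k\phi=z_\infty(0)\cdot\mathsf v(0)+o(1).
\end{equation}
In particular $P$ is locally bounded.

Now write \eqref{eq:ell} as a system for $(P,\Sigma)$ in the variables $\xi'$. It is locally uniformly elliptic. Up to locally bounded factors, its inhomogeneous terms are
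\[
\frac{b_*}{u_*\eta}\Big((\bar u'-1)-(u-\bar u)\frac{b'}b\Big)\qquad\text{and}\qquad
\frac{b_*}\eta D\bar\sigma=\frac{b_*}\eta\Big((\sigma-\bar\sigma)\frac{b'}b+\frac{yb''}b\Big).
\]
Both are locally bounded, by \eqref{eq:N} and \eqref{eq:ref}. We have $\Sigma=0$ on the walls, and $P$ is constant on the exit. After flattening the upper wall, Lemma \ref{lem:meyers} bounds $(P,\Sigma)$ locally in $W^{1,q}$ for some $q>2$. So $P$ and $\Sigma$ converge locally uniformly.

By \eqref{eq:bern}, $z_\infty\cdot\mathsf v$ converges locally uniformly. So does $z_\infty\times\mathsf v=(1+kx')^2\Sigma+o(1)$. Since $z_\infty\ne0$, the functions $\mathsf v$ converge locally uniformly. By \eqref{eq:point} their limit is not zero.

\emph{Step 4: the limit vanishes.} Keep the same letters for the limits. By Step 2, $\mathsf v=\nabla\phi$ with $\phi$ harmonic, with Neumann conditions on the walls, and with zero flux through each cross-section. Moreover $P+z_\infty\cdot\nabla\phi+k\phi$ is constant, and $P$ is constant on the exit if there is one.

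Let $k=0$, so that $\mathsf v$ is bounded. Without an exit, reflection across the walls and Liouville's theorem show that $\mathsf v$ is a horizontal constant, and zero flux gives $\mathsf v=0$. With an exit, $\mathsf v^x=P+\text{const}$ is constant there, hence zero. A bounded harmonic function in a half-strip with zero data on the end and Neumann conditions on the sides vanishes. So again $\mathsf v=0$.

Let $k>0$. Use polar coordinates $(\varrho,\vartheta)$ at the vertex, and put $\Lambda=\pi/\arctan k>2$. Zero flux excludes a term $\log\varrho$ in $\phi$, and \eqref{eq:growth} excludes the growing modes. So for large $\varrho$,
\[
\phi=\text{const}+\sum_{i\ge1}a_i\varrho^{-i\Lambda}\cos(i\Lambda\vartheta).
\]
Without an exit this holds for all $\varrho>0$, and \eqref{eq:growth} at the vertex gives $a_i=0$. With an exit, $P=k(\varrho\partial_\varrho\phi-\phi)+\text{const}$ is a bounded harmonic function which is constant on the exit and has Neumann conditions on the walls. Comparison with small multiples of $\log\varrho$ shows that $P$ is constant. Hence $(i\Lambda+1)a_i=0$.

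In all cases $\mathsf v=0$, which contradicts Step 3.
\end{proof}

\subsection{Perturbation}

\begin{theorem}\label{th:main}
Let $\gamma>1$. Consider a weak-type transonic trivial RR of the full Euler equations, and let $0<a<x_0/2$. There are $\mu_0,C>0$ with the following property. Fix $\mu\le\mu_0$, a profile $\nu$, and a piston size $0<r\le\mu^4\theta^3$. Then for \emph{all} parameters and wall bumps with $\epsilon\le\mu r^{3/2}$ there is a global self-similar entropy solution, satisfying the slip condition on all walls, which is a weak-type transonic RR. More precisely:
\begin{enumerate}
\item The reflected shock is a graph $x=F(y)$ with $F\in C^{1,\alpha}[0,y_B]\cap C^\infty(0,y_B)$ for some $\alpha>0$. It joins the reflection point to $A$, which it meets at a right angle. Ahead of it the flow consists of the two given constant states and the incident shock.
\item In the region $\Omega$ behind it the flow is smooth and uniformly subsonic. It is continuous on $\overline\Omega\setminus\{0\}$.
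\item At the reflection point the flow in $\overline\Omega$ is H\"older continuous and equals the $3$-sector state of the weak-type local RR for the perturbed parameters.
\item $\|F-x_0\|_{C^1}\le Cr^{3/2}$, and in $\Omega$
\[
|p-p_3|+|\rho-\rho_3|\le Cr^{3/2},\qquad |v|\le C\min\{x,\ r^{3/2}x^{-1/2}\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take the constants of Proposition \ref{prop:apriori}, and decrease $\mu_0$ so that $C_0\mu_0<N_0$. Fix $\delta_1\in(0,a)$. We join the trivial problem to the given one by a smooth path. First, at $\delta=a$, we move $\pi_{\rm par}$ and $b_1$ linearly from their trivial to their given values, and move the constant in the exit condition from $\kappa a^2$ to $2\cA(a)$. Then we decrease $\delta$ from $a$ to $\delta_1$. Along the path all zeros satisfy $N\le C_0\mu$.

At the start, $\cF$ does not depend on the piston, and the trivial RR is a zero. There $\cF'$ is an isomorphism on $X_q$ for all $q>2$ close to $2$, by Propositions \ref{prop:kernel} and \ref{prop:index}. So this zero is isolated in some $X_{q_1}$, where $q_1$ and the radius of isolation depend only on the trivial RR and $a$. By \eqref{eq:outer} every zero of the starting problem is within $Cr^{3/2}$ of it in $X_{q_1}$. Hence it is the only one if $\mu_0$ is small. This choice of $\mu_0$ does not depend on $\delta_1$.

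By Lemma \ref{lem:outer} the zeros along the path are bounded in $X_{q_2}$ for some $q_2>2$, and precompact in $C^1_{\rm loc}(Q)$. Choose $q<\min\{q_1,q_2\}$ as in Proposition \ref{prop:index}. Then the pairs $(p,\sigma)$ are precompact in $W^{1,q}(Q)$. Since $f'$ is a smooth function of their traces and of $(f,m)$, the zeros are precompact in $X_q$. Their limits lie in $\cO$, by \eqref{eq:first} and $C_0\mu<N_0$. So Lemma \ref{lem:cont} gives a zero for $\delta=\delta_1$.

Let $\delta_1\to0$. By Lemma \ref{lem:outer} a subsequence converges on every set $x\ge c_0$, uniformly and weakly in $W^{1,q}$ for some $q=q(c_0)>2$. The limit satisfies \eqref{eq:ell}, \eqref{eq:ode}, the wall and shock conditions, and the estimates of Lemmas \ref{lem:sol} and \ref{lem:outer}. As in Lemma \ref{lem:sol} it solves the conservation laws in $\Omega$ and conserves entropy there. Put $F(y)=f(y/y_B)$.

At $m=0$ the condition $\sigma=0$ forces $F'(0)=0$. At $m=1$ the state lies on the polar near the unperturbed weak-type point and has $\sigma=\kappa$. So it is the weak-type local RR. This proves the four assertions.

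Extend the solution by the two constant states. All shocks satisfy the jump conditions and are admissible. The flow is bounded, so the fluxes through the segment $\{x=c_0,\ 0<y<b(c_0)\}$ tend to $0$ with $c_0$. Hence the weak formulation also holds at the tip of the cusp.
\end{proof}

By Section \ref{sec:trivial} the theorem applies to every weak-type transonic local RR. By Proposition \ref{prop:nonempty} it has, for every $\gamma$, instances in which all walls other than the piston are straight and at rest.

\begin{remark}
Off the surface of trivial parameters these flows are neither isentropic nor irrotational. There $F'(y_B)\ne0=F'(0)$. Along the shock
\[
\frac{dw}{dy}=-\frac{F''\,\big(y+F'(F+U)\big)}{(1+F'^2)^{3/2}} .
\]
If $s$ were constant, then $w$ would be. By continuity of $F''$, the shock would be either straight or an arc of a circle centered in $v_2$. The first is excluded by $F'(y_B)\ne F'(0)$, the second by $|F'|\le Cr^{3/2}$. So $s'\not\equiv0$, and \eqref{eq:K} gives $\omega\not\equiv0$. All entropy values are carried into the tip of the cusp, where $s$ is discontinuous.
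\end{remark}

\begin{theorem}\label{th:first}
Fix $\mu$ and $\nu$ as in Theorem \ref{th:main}, and let $r\to0$. Let the change of $(\pi_{\rm par},b_1)$ be $\mu r^{3/2}$ times a fixed direction of norm at most $1$. Then the differences of $p,v,f$ from their trivial values, divided by $\mu r^{3/2}$, converge uniformly on every set $\ell\ge\ell_0>0$. The limit is the unique solution with bounded pressure of the linearized problem for that direction, with $\delta=0$ and no piston. In particular it does not depend on $\mu$ or $\nu$.
\end{theorem}

\begin{proof}
Here $E\le C\mu r^{3/2}$ and $r^2=o(\mu r^{3/2})$. As in Step 1 above, the quotients are precompact. Every limit has bounded pressure and solves the linearized problem with the inhomogeneous terms given by the direction. The difference of two such solutions vanishes by Proposition \ref{prop:kernel}.
\end{proof}

\section{Corner domains}

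Here we put some classical facts into the form used above.

\subsection{First-order elliptic systems}

In coordinates $(\ell,m)$, consider
\begin{equation}\label{eq:cr}
(\partial_mV_2,\,-\partial_\ell V_2)=\bA\nabla V_1+R ,
\end{equation}
where $\bA$ is bounded and uniformly positive definite, not necessarily symmetric. A first-order $2\times2$ system can be put in this form exactly when $\det\nabla V$ is positive definite on the gradients allowed by its principal part. So the form is preserved by orientation-preserving changes of the independent and of the dependent variables.

\begin{lemma}\label{lem:meyers}
Let $V\in H^1\cap C^0$ solve \eqref{eq:cr} in a disc, half-disc or quarter-disc $\mathcal D$ whose straight sides are parallel to the axes. Assume $V_1=0$ on the vertical and $V_2=0$ on the horizontal side. There is $q_0>2$, depending only on the ellipticity bounds, such that for $2<q\le q_0$
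\[
\|V\|_{W^{1,q}(\frac12\mathcal D)}\le C\big(\sup|V|+\|R\|_{L^q(\mathcal D)}\big).
\]
If $\bA,R\in C^{i,\alpha}$, then $V\in C^{i+1,\alpha}$ in the interior and up to an open vertical side, with the usual estimates. At the center of a half-disc of radius $d\le1$ on that side,
\[
|\nabla V|\le C\big(d^{-1}\sup|V_1|+\|R\|_{C^\alpha}\big).
\]
\end{lemma}

\begin{proof}
The function $\Psi=V_1+iV_2$ of $\zeta=\ell+im$ satisfies $|\bar\partial\Psi|\le k_0|\partial\Psi|+C|R|$ with $k_0<1$. This is preserved when the vanishing component is reflected oddly and the other evenly. So we may work in a disc, where $\bar\partial\Psi=\tilde\mu\,\partial\Psi+\tilde R$ with $|\tilde\mu|\le k_0$ and $|\tilde R|\le C|R|$. The norm of the Beurling transform $\mathcal S$ on $L^q$ tends to $1$ as $q\to2$ \cite{AIM}. So $I-\tilde\mu\mathcal S$ is invertible for $q$ near $2$, and a cutoff gives the first estimate.

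The other claims are the Schauder estimates \cite[Section 8.11]{GT} for $\nabla\cdot(\bA\nabla V_1+R)=0$ with Dirichlet data. The gradient of $V_2$ is then read off from \eqref{eq:cr}.
\end{proof}

\subsection{Fredholm index}

\begin{lemma}\label{lem:index}
Let $\bA$ be continuous on $\overline Q$. Let $\lambda\in W^{1-1/q,q}(0,1)^2$ be nowhere zero and not horizontal at $m=0,1$. Assume that it can be deformed, through such fields, to $(-\sin\pi m,\cos\pi m)$. Let $T$ map $V\in W^{1,q}(Q)^2$ to
\[
(\partial_mV_2,-\partial_\ell V_2)-\bA\nabla V_1,\qquad V_2|_{m=0},\qquad V_2|_{m=1},\qquad V_1|_{\ell=0},\qquad \lambda\times V|_{\ell=1},
\]
with values in $L^q(Q)^2\times W^{1-1/q,q}(0,1)^4$. Then $T$ is Fredholm of index $0$, provided $q-2>0$ is small in terms of the ellipticity bounds and of the directions of $\lambda(0)$ and $\lambda(1)$.
\end{lemma}

\begin{proof}
Locally, multiplication of $V$ by a $W^{1,q}$ matrix with positive determinant turns the boundary operators into those of Lemma \ref{lem:meyers}. Adjacent sides then prescribe different components, so arbitrary boundary data can be lifted. That lemma gives
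\[
\|V\|_{W^{1,q}}\le C\big(\|TV\|+\sup|V|\big).
\]
Hence $T$ is semi-Fredholm, and its index does not change when we deform $\bA$ to $I$ and $\lambda$ to $ie^{i\pi m}$. We show that the resulting operator, which is $\bar\partial$ acting on $\Psi=V_1+iV_2$, is bijective.

An element of the kernel is holomorphic and real on $m=0,1$. By reflection, $\Psi=\sum_{n\in\mathbb Z}a_ne^{n\pi\zeta}$ with real $a_n$. The conditions on $\ell=0$ and $\ell=1$ give
\[
a_{-n}=-a_n,\qquad a_{1+n}=-e^{-2n\pi}a_{1-n}.
\]
Thus $a_0=a_1=0$, and by induction all $a_n$ vanish.

Let $\Phi\in L^{q/(q-1)}$ satisfy $\operatorname{Re}\int\Phi\,\bar\partial\Psi=0$ for all $\Psi$ with zero boundary data. Then $\Phi$ is holomorphic and reflects in the same way, so $\Phi=\sum g_ne^{n\pi\zeta}$ with real $g_n$. By Green's formula, $\Phi$ is real on $\ell=0$ and $e^{i\pi m}\Phi$ is real on $\ell=1$, in the weak sense. This gives
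\[
g_{-n}=g_n,\qquad g_{n+1}=e^{2n\pi}g_{n-1}\quad(n\ge1).
\]
The series can converge only if $g_0=g_1=0$. So $\Phi=0$, and the operator is onto.
\end{proof}

\subsection{Continuation}

The following is Smale's degree modulo $2$ \cite{Sm}.

\begin{lemma}\label{lem:cont}
Let $X,Z$ be separable Banach spaces, $\mathcal V\subset X\times[0,1]$ relatively open, and $\mathcal G:\mathcal V\to Z$ smooth. Assume that $\mathcal G^{-1}(0)$ is compact and that $\partial_X\mathcal G$ is Fredholm of index $0$ on it. If $\mathcal G(\cdot,0)$ has exactly one zero, and $\partial_X\mathcal G$ is invertible there, then $\mathcal G(\cdot,1)$ has a zero.
\end{lemma}

\begin{proof}
On a small closed neighbourhood of $\mathcal G^{-1}(0)$ the map is Fredholm and proper. By the Sard--Smale theorem there are regular values arbitrarily close to $0$. The preimage of such a value is a compact one-dimensional manifold with exactly one boundary point in $X\times\{0\}$. So it has another in $X\times\{1\}$. Let the regular value tend to $0$.
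\end{proof}

\end{document}
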